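\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cP}{\mathcal{P}_W}
\newcommand{\cD}{\mathcal{D}_W}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Rp}{\mathbf{R}^{+}}
\newcommand{\FW}{\mathrm{FW}}
\newcommand{\JI}{\mathrm{JI}}
\newcommand{\MI}{\mathrm{MI}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\wo}[1]{w_{\circ,#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}[1]{\underline{#1}}
\newcommand{\hi}[1]{\overline{#1}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

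\title[The facial weak order of an arbitrary Coxeter group]{The facial weak order of an arbitrary Coxeter group and all its quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the facial weak order to all standard parabolic cosets, finite or not, of any Coxeter system of finite rank. We prove that it is a complete meet-semilattice whose intervals are congruence uniform lattices. We then determine all its congruences. Each edge of the weak order is cut into two halves, and a congruence is a choice of halves obeying three rules in the cosets of rank two. We also classify the congruences of a facial lattice attached to an arbitrary finite lattice. As a consequence, every congruence of a lattice of regions extends to the facial weak order, whether or not the arrangement is simplicial.

\medskip\noindent
\textsc{keywords.} Weak order $\cdot$ infinite Coxeter groups $\cdot$ Coxeter complex $\cdot$ lattice quotients $\cdot$ shards.
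\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The weak order compares the elements of a Coxeter group $W$ by inclusion of their inversion sets. A.~Bj\"orner~\cite{Bj} proved that it is a complete meet-semilattice for every $W$, and a lattice when $W$ is finite. For finite $W$, the \emph{facial weak order} extends it from the vertices of the permutahedron to all faces, that is, to all standard parabolic cosets. This order goes back to D.~Krob, M.~Latapy, J.-C.~Novelli, H.-D.~Phan and S.~Schwer~\cite{KLNPS} in type $A$, and to P.~Palacios and M.~Ronco~\cite{PR} in the other finite types.

A.~Dermenjian, C.~Hohlweg and V.~Pilaud~\cite{DHP} proved that the facial weak order of a finite Coxeter group is a lattice, and that each lattice congruence of the weak order induces one of the facial weak order. Their work leaves two problems. For infinite $W$, they obtain a meet-semilattice on the cosets of the \emph{finite} parabolic subgroups, and raise the question of an extension to the whole Coxeter complex~\cite[Section~3.5]{DHP}. They also observe that some congruences are not induced from the weak order~\cite[Section~4.4]{DHP}, but do not describe them.

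With T.~McConville, the same authors extended the lattice theorem to central arrangements whose poset of regions is a lattice, and remarked that the congruence theorem carries over to simplicial arrangements~\cite{DHMP}. E.~Hanson~\cite{Han} introduced a version for torsion classes and for binuclear intervals of complete lattices. E.~Philippe and V.~Pilaud~\cite{PP} showed that the facial $s$-weak order is congruence uniform. Recently, A.~Li and S.~Wang~\cite{LW} proved the converse of the lattice theorem of~\cite{DHMP}, and showed that a finite poset is a semidistributive, or congruence uniform, lattice exactly when its poset of intervals of nonzero M\"obius value is one. In particular, they obtained the congruence uniformity of the facial weak order of a finite Coxeter group. Their proof concerns congruences in the finite semidistributive case, and we claim no priority for whatever part of Theorem~\ref{thm:classification} it contains in that case.

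We solve both problems, with no finiteness assumption on $W$.
\begin{enumerate}
\item We define the facial weak order on the whole Coxeter complex of any Coxeter system of finite rank, and characterize it in three ways (Theorem~\ref{thm:characterizations}).
\item We prove that it is a complete meet-semilattice, with an explicit meet (Theorem~\ref{thm:meet}), and that all its intervals are congruence uniform (Theorem~\ref{thm:uniform}). It is a lattice only when $W$ is finite.
\item We classify all its congruences by rules in rank two (Theorem~\ref{thm:coxeter}).
\item We attach a facial lattice to \emph{every} finite lattice $L$, semidistributive or not, and classify its congruences (Theorem~\ref{thm:classification}). We deduce that each congruence of $L$ extends, and count its extensions (Corollary~\ref{coro:extension}). For lattices of regions, we recognize the induced congruences geometrically (Theorem~\ref{thm:fans}).
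\end{enumerate}

Two observations drive the proofs. A form of Deodhar's Lemma allows us to compare cosets through the edges at their minimal elements, so that longest elements are not needed. Next, the irreducible elements of the facial lattice are two copies of those of $L$, and R.~Wille's arrow relations between them can be computed in a single table.

\section{Preliminaries}

\subsection{Semilattices and congruences}

A poset is \emph{finitary} if each principal ideal $\dn x=\{y\mid y\le x\}$ is finite. In a finitary meet-semilattice $P$, every nonempty family has a meet and every bounded family has a join. A \emph{congruence} of $P$ is an equivalence relation such that $x\equiv x'$ and $y\equiv y'$ imply $x\wedge y\equiv x'\wedge y'$, and also $x\vee y\equiv x'\vee y'$ when both joins exist. For a finite lattice this is the usual notion. (Compatibility with meets alone is studied in~\cite{RT}.) We order the set $\Con(P)$ of congruences by refinement.

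Sending each element to the minimum of its class identifies the congruences with the \emph{projections} of $P$. These are the order preserving maps $\pi:P\to P$ such that $\pi(x)\le x$, $\pi\circ\pi=\pi$, and $\pi(x\vee y)=\pi(x)\vee\pi(y)$ whenever $x\vee y$ exists. Indeed, such a map satisfies $\pi(x\wedge y)=\pi(\pi(x)\wedge\pi(y))$, so that its fibers form a congruence.

An \emph{edge} is a cover relation $(x,y)$. It is \emph{contracted} if $x\equiv y$. A congruence is determined by the edges that it contracts. Two edges $(x,y)$ and $(u,v)$ are \emph{perspective} if $x\le u$, $y\le v$ and $y\not\le u$, or the same holds with their roles exchanged. A congruence contracts both or neither. Borrowing N.~Reading's term, we call \emph{shards} the classes of the equivalence relation generated by perspectivity.

Let $K$ be a finite lattice, with join-irreducibles $\JI(K)$ and meet-irreducibles $\MI(K)$. We identify $j\in\JI(K)$ with the unique edge $(j_*,j)$ below it, and $m\in\MI(K)$ with the unique edge $(m,m^*)$ above it. An edge $(x,y)$ is perspective to any minimal element $j$ of $\dn y\ssm\dn x$, and dually. Hence each shard contains a join-irreducible and a meet-irreducible. The next statement is the description of congruences by arrow-closed subcontexts.

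\begin{theorem}[{\cite[Sections~3.1--3.2]{GW}}]\label{thm:wille}
Taking the set of contracted irreducibles is an order isomorphism from $\Con(K)$ to the subsets $C$ of $\JI(K)\sqcup\MI(K)$ such that, for all $p\in\JI(K)$ and $q\in\MI(K)$ with $p\not\le q$,
\[
(p\in C\text{ and }p_*\le q)\Rightarrow q\in C,
\qquad
(q\in C\text{ and }p\le q^*)\Rightarrow p\in C.
\]
Two elements are congruent if and only if they are above the same uncontracted join-irreducibles, if and only if they are below the same uncontracted meet-irreducibles.
\end{theorem}

Sending an irreducible to the smallest congruence that contracts it gives surjections from $\JI(K)$ and from $\MI(K)$ to $\JI(\Con(K))$. The lattice $K$ is \emph{congruence uniform} if both are bijective. This property passes to sublattices, and it is equivalent to constructibility by interval doublings~\cite{Day}.

A \emph{polygon} is an interval $[x,z]$ formed by two chains
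\begin{equation}\label{eq:polygon}
x\lessdot y_1\lessdot\dots\lessdot y_k\lessdot z
\qquad\text{and}\qquad
x\lessdot y'_1\lessdot\dots\lessdot y'_l\lessdot z
\qquad(k,l\ge1)
\end{equation}
meeting only at $x$ and $z$. Statements about~\eqref{eq:polygon} are meant for both namings of the chains. The edges $(y_i,y_{i+1})$ and $(y'_i,y'_{i+1})$ are the \emph{side edges}. A lattice is \emph{polygonal} if $[x,y\vee y']$ is a polygon whenever $y\ne y'$ both cover $x$, and dually.

\begin{theorem}[{\cite[Theorem~9-6.5]{Rea16}}]\label{thm:reading}
A set $C$ of edges of a finite polygonal lattice is the set of edges contracted by a congruence if and only if, in each polygon, $C$ contains both or neither of $(x,y_1)$ and $(y'_l,z)$, and contains all side edges if it contains these two.
\end{theorem}

\subsection{Coxeter groups and weak order}

Let $(W,S)$ be a Coxeter system with $S$ finite. We use its standard geometric representation, with simple roots $\alpha_s$ and root system $\Phi=\Phi^+\sqcup\Phi^-$, and refer to~\cite{BB} for background. The \emph{inversion set} of $w$ is $\N(w)=\Phi^+\cap w(\Phi^-)$. If $uv$ is reduced, then $\N(uv)=\N(u)\sqcup u\N(v)$. The weak order is given by $u\le v\iff\N(u)\subseteq\N(v)$, and is a finitary meet-semilattice. An edge $(x,xs)$ adds the single root $x\alpha_s$ to the inversion set. We call this root its \emph{label}. Perspective edges have the same label.

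For $I\subseteq S$, we write $W_I$ and $\Phi_I$ for the standard parabolic subgroup and its roots, and $\wo{I}$ for its longest element when it is finite. The minimal coset representatives form the set $W^I=\{x\mid x\Phi_I^+\subseteq\Phi^+\}$. For each $w\in W$, there is a unique $w_I\in W_I$ with $\N(w_I)=\N(w)\cap\Phi_I$.

The intervals of the weak order are polygonal lattices, whose polygons are finite cosets of subgroups $W_{\{s,t\}}$. They are also semidistributive~\cite[Section~8]{RS}. We use this last fact in the following two forms.
\begin{enumerate}
\item[(SD1)] Let $(x,y)$ be an edge. If $u,u'$ are above $x$ but not above $y$, and $u\vee u'$ exists, then $u\vee u'$ is not above $y$.
\item[(SD2)] Each shard of the weak order contains exactly one join-irreducible.
\end{enumerate}
For (SD2), note that $\dn y\ssm\dn x$ has a unique minimal element for each edge $(x,y)$, and that this element is the same for perspective edges.

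\section{Facial weak order on the Coxeter complex}

The \emph{Coxeter complex} $\cP$ is the set of all cosets $xW_I$ with $I\subseteq S$. We call them \emph{faces}, and this notation always assumes that $x\in W^I$. The \emph{Davis complex} $\cD$ consists of the finite cosets. The faces $x=xW_\varnothing$ are the \emph{vertices}, and the faces $xW_{\{s\}}$ are the \emph{segments}.

\subsection{Root inversion sets}

As in~\cite{DHP}, put $\R(xW_I)=x(\Phi^-\cup\Phi_I^+)$. The negative part of this set is $-(\Phi^+\ssm\N(x))$, and its positive part is
\[
\Rp(xW_I)=\N(x)\sqcup x\Phi_I^+ .
\]
The set $\R(xW_I)$ consists of the roots in a closed half-space. Therefore $\Rp(xW_I)$ is \emph{convex}: it contains each root that is a nonnegative combination of its elements.

\begin{definition}
The \emph{facial weak order} on $\cP$ is defined by
\[
xW_I\le yW_J\iff x\le y\ \text{ and }\ \Rp(xW_I)\subseteq\Rp(yW_J).
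\]
\end{definition}

This is a partial order, and it is finitary since $S$ is finite. If $W_I$ is finite, then $\Rp(xW_I)=\N(x\wo{I})$. We thus recover on $\cD$ the order of~\cite{DHP}. Note also that $\cD$ is the union of the ideals $\dn w$ of $\cP$ for $w\in W$. The following statement is a form of Deodhar's Lemma.

\begin{lemma}\label{lem:deodhar}
Let $(x,xs)$ be an edge with label $\beta$, and let $yW_J$ be a face with $x\le y$. Then $\beta\in\Rp(yW_J)$ if and only if $\beta\in\N(y)$ or $\beta=y\alpha_r$ for some $r\in J$. In that case, $\N(y)\cup\{\beta\}$ is the inversion set of $y$ or of $yr$, and $xs$ is below this element.
\end{lemma}

\begin{proof}
Assume that $\beta\in y\Phi_J^+$, and let $u=x^{-1}y$. Then $\alpha_s=\sum_{r\in J}c_r\,u\alpha_r$ with $c_r\ge0$. Since $u$ is a suffix of $y\in W^J$, all roots $u\alpha_r$ in this sum are positive. As $\alpha_s$ is simple, $u\alpha_r=\alpha_s$ as soon as $c_r>0$. Hence $\beta=y\alpha_r$. The other assertions are clear.
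\end{proof}

\subsection{Three characterizations of the facial weak order}

For $s\in I$, let $I_s$ be the connected component of $s$ in the Coxeter graph of $I$. Consider the moves
\begin{align*}
\text{(1)}\quad xW_I&\longrightarrow xW_{I\cup\{s\}}&&\text{if $s\notin I$ and $x\in W^{I\cup\{s\}}$},\\
\text{(2)}\quad xW_I&\longrightarrow x\wo{I_s}\wo{I_s\ssm\{s\}}W_{I\ssm\{s\}}&&\text{if $s\in I$ and $W_{I_s}$ is finite}.
\end{align*}
For finite $W$, these are the cover relations of~\cite{PR}.

\begin{theorem}\label{thm:characterizations}
For two faces $F=xW_I$ and $G=yW_J$, the following are equivalent:
\begin{enumerate}[(i)]
\item a sequence of moves (1) and (2) leads from $F$ to $G$,
\item $F\le G$, that is, $\R(F)\ssm\R(G)\subseteq\Phi^-$ and $\R(G)\ssm\R(F)\subseteq\Phi^+$,
\item $x\le y$, and for each $s\in I$ we have $xs\le y$ or $xs\le yr$ for some $r\in J$.
\end{enumerate}
\end{theorem}

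\begin{proof}
If $x\le y$, convexity shows that $F\le G$ if and only if $x\alpha_s\in\Rp(G)$ for all $s\in I$. Lemma~\ref{lem:deodhar} thus gives (ii)$\iff$(iii). Move (1) keeps the minimal representative and enlarges $\Rp$, while move (2) raises the minimal representative and keeps $\Rp$. This gives (i)$\Rightarrow$(ii).

Since the order is finitary, it remains to prove that each cover relation $F\lessdot G$ is a move. If $x=y$, it is a move (1). Assume that $x<y$, and write $y=xu$.

\para{Reduction to $x=e$}
The element $x$ maps $\Rp(uW_J)$ into $\Phi^+$. Hence, for each $vW_K\le uW_J$, the product $xv$ is reduced, lies in $W^K$, and satisfies
\[
\Rp(xvW_K)=\N(x)\sqcup x\Rp(vW_K).
\]
So left multiplication by $x$ embeds $\dn uW_J$ into $\dn G$, and $uW_J$ covers $W_I$. We may therefore assume that $x=e$ and $y\ne e$.

\para{The face $G$ is contained in $W_I$}
Choose $s\in S$ with $s\le y$. If $s\notin I$, then $W_I<W_{I\cup\{s\}}<G$, which is impossible. Thus $s\in I$ and $y_I\neq e$. Let
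\[
G'=y_IW_{J'}\qquad\text{where}\qquad J'=\{r\in I\mid y_I\alpha_r\in\Rp(G)\}.
\]
Then $G'\le G$ by convexity. Let $t\in I$. By Lemma~\ref{lem:deodhar}, $\N(y)\cup\{\alpha_t\}$ is an inversion set. Intersecting with $\Phi_I$, we see that either $\alpha_t\in\N(y_I)$, or $\alpha_t=y_I\alpha_r$ for some $r\in I$, and then $r\in J'$. Hence $W_I<G'$, so that $G'=G$. We conclude that $y\in W_I$, $J\subseteq I$ and $\Rp(G)=\Phi_I^+$.

\para{Finiteness of the relevant components}
From $\Phi_I^+=\N(y)\sqcup y\Phi_J^+$ we get
\[
\N(y^{-1})=\Phi_I^+\ssm\Phi_J .
\]
This set is thus finite and nonempty. Let $I'$ be a component of $I$ not contained in $J$. We recall why $W_{I'}$ must be finite (compare~\cite{Deo}). The group $W_{I'\cap J}$ permutes the finite set $\Phi_{I'}^+\ssm\Phi_J$. The span of this set contains $\alpha_t$ for $t\in I'\ssm J$. It contains $\alpha_r$ for $r\in I'\cap J$ as soon as it contains a simple root not orthogonal to $\alpha_r$. By connectedness it contains $\Phi_{I'}$. So $W_{I'\cap J}$ acts faithfully on a finite set and is finite. Therefore $\Phi_{I'}$ and $W_{I'}$ are finite.

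\para{Conclusion}
Let $I_0$ be the union of these components. The value of $\N(y^{-1})$ shows that $y=\wo{I_0}\wo{I_0\cap J}$. For $t\in I\ssm J$, the element
\[
w=\wo{I_0}\wo{I_0\ssm\{t\}}=\wo{I_t}\wo{I_t\ssm\{t\}}
\]
is a prefix of $y$, and $\Rp(wW_{I\ssm\{t\}})=\Phi_I^+$. Hence $W_I<wW_{I\ssm\{t\}}\le G$, and $G$ is obtained by a move (2).
\end{proof}

\subsection{The facial weak order is a complete meet-semilattice}

\begin{theorem}\label{thm:meet}
For any Coxeter system of finite rank, the facial weak order on $\cP$ is a complete meet-semilattice. The meet of a nonempty family of faces $F_i=x_iW_{I_i}$ is $zW_K$, where
\[
z=\bigwedge\nolimits_i x_i\qquad\text{and}\qquad K=\{s\in S\mid z\alpha_s\in\Rp(F_i)\text{ for all }i\}.
\]
It is a lattice if and only if $W$ is finite.
\end{theorem}

\begin{example}
Let $W$ be the infinite dihedral group generated by $s$ and $t$. Its facial weak order consists of the two chains
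\[
e\lessdot W_{\{s\}}\lessdot s\lessdot sW_{\{t\}}\lessdot st\lessdot\cdots
\qquad\text{and}\qquad
e\lessdot W_{\{t\}}\lessdot t\lessdot tW_{\{s\}}\lessdot ts\lessdot\cdots,
\]
together with the face $W$, which covers $W_{\{s\}}$ and $W_{\{t\}}$ and is maximal. For instance, $W\wedge stW_{\{s\}}=W_{\{s\}}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:meet}]
The roots $z\alpha_s$ for $s\in K$ are positive, so $z\in W^K$. By convexity, $zW_K$ is a lower bound. Let $uW_J$ be another one, so that $u\le z$. Fix $s\in J$ and put $\beta=u\alpha_s$. We must show that $\beta\in\Rp(zW_K)$, and we may assume that $\beta\notin\N(z)$.

By Lemma~\ref{lem:deodhar}, each $\N(x_i)\cup\{\beta\}$ is the inversion set of a common upper bound of $z$ and $us$. So $v=z\vee us$ exists, $v>z$, and $\N(v)\subseteq\N(x_i)\cup\{\beta\}$ for all $i$. Choose $c$ with $z\le c\lessdot v$. Then $c$ is above $u$ but not above $us$, so $\beta\notin\N(c)$. It follows that $c\le x_i$ for all $i$, and thus $c=z$. Hence $v$ covers $z$ with label $\beta$. This means that $\beta=z\alpha_r$ for some $r\in S$, and $r\in K$ by definition.

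Finally, the vertices $s\in S$ have an upper bound in $\cP$ if and only if they have one in $W$, that is, if and only if $W$ is finite. In that case $\wo{S}$ is the maximum of $\cP$.
\end{proof}

\subsection{Further properties of joins}

Bounded families of faces have joins, and the inclusion $W\subseteq\cP$ preserves meets and existing joins. By convexity, $xW_I$ is the join of $x$ and of the segments $xW_{\{s\}}$ for $s\in I$. The next lemma will let us pass from $\cD$ to $\cP$.

\begin{lemma}\label{lem:closure}
Let $\cI$ be a nonempty lower set of $\cD$ with an upper bound in $\cP$. Assume that $X\vee Y\in\cI$ whenever $X,Y\in\cI$ have an upper bound in $\cD$. Then $\cI=\cD\cap\dn Z$ for some face $Z$.
\end{lemma}

\begin{proof}
Let $yW_J$ be an upper bound of $\cI$. The vertices in $\cI$ are below $y$, so there is a largest one, say $z$. Let $Z=zW_K$, where $K$ is the set of $s\in S$ such that $zs>z$ and $zW_{\{s\}}\in\cI$. Each element of $\cD$ is the join of the vertices and segments below it. It thus suffices to prove that $X\in\cI\iff X\le Z$ when $X$ is a vertex or a segment.

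If $X\le Z$, then Theorem~\ref{thm:characterizations}\,(iii) places $X$ below $z$ or below $zW_{\{s\}}$ for some $s\in K$. So $X\in\cI$. Conversely, let $X\in\cI$. For the same reason, $X$ is below $y$ or below some $yW_{\{r\}}$, and so is $z$. Hence $X\vee z\in\cI$. By maximality of $z$, we have $X\vee z=zW_{K'}$ for some $K'$. Since $\cI$ is a lower set, $K'\subseteq K$, and thus $X\le Z$.
\end{proof}

\begin{lemma}\label{lem:kappa}
Let $(x,y)$ be an edge of the weak order with label $\beta$. For $i=1,2$, let $F_i=x_iW_{I_i}$ be faces above $x$, and assume that they have a join $zW_K$.
\begin{enumerate}[(i)]
\item If $\beta\notin\N(x_1)\cup\N(x_2)$, then $\beta\notin\N(z)$.
\item If $\beta\notin\Rp(F_1)\cup\Rp(F_2)$, then $\beta\notin\Rp(zW_K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\beta\in\N(z)$, so that $y\le z$. By (SD1), there is a largest element $z'$ of $[x,z]$ that is not above $y$. We have $x_1,x_2\le z'<z$. Let $A=\{r\in S\mid z'r>z'\}$. We show that $z'W_A$ is an upper bound of $F_1$ and $F_2$, which contradicts $z'<z$.

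Let $s\in I_i$ and $\gamma=x_i\alpha_s$. We need $\gamma\in\Rp(z'W_A)$. This holds if $\gamma=\beta$, because any cover of $z'$ below $z$ is above $y$ and thus has label $\beta$. If $\gamma\ne\beta$, then $x_is$ is not above $y$. By Lemma~\ref{lem:deodhar}, the join $v=z'\vee x_is$ exists and $\N(v)\subseteq\N(z)\cup\{\gamma\}$. By (SD1), $v$ is not above $y$. If $v=z'$, we are done. Otherwise choose $c$ with $z'\le c\lessdot v$. Then $\gamma\notin\N(c)$, so $c\le z$, and $c=z'$ by maximality. Hence $v$ covers $z'$ with label $\gamma$, as required.

(ii) Suppose that $\beta\in\Rp(zW_K)$. By (i) and Lemma~\ref{lem:deodhar}, $\beta=z\alpha_r$ for some $r\in K$. By the same lemma, each $x_i\alpha_s$ with $s\in I_i$ lies in $\N(z)$ or equals $z\alpha_{r'}$ for some $r'\in K$, and $r'\ne r$ by hypothesis. So $zW_{K\ssm\{r\}}$ is a smaller upper bound, a contradiction.
\end{proof}

\section{Lattice congruences and quotients of the facial weak order}

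We first treat an arbitrary finite lattice. We then make the answer local for polygonal lattices, and finally pass to infinite Coxeter groups.

\subsection{The facial lattice of a finite lattice}

Let $L$ be a finite lattice. Let $E(L)$ be the set of \emph{vertices} $x=[x,x]$ and \emph{segments} $[x,y]$ with $x\lessdot y$. Order it by $[x,y]\le[u,v]\iff x\le u$ and $y\le v$.

\begin{definition}
The \emph{facial lattice} $\FW(L)$ is the Dedekind--MacNeille completion of $E(L)$. In other words, it is the unique finite lattice containing $E(L)$ in which every element is both a join and a meet of elements of $E(L)$.
\end{definition}

This construction commutes with order duality. For $F\in\FW(L)$, put $\lo F=\bigwedge u$ and $\hi F=\bigwedge v$, where the meets are taken in $L$ over all $[u,v]\in E(L)$ above $F$. An element $[x,y]$ of $E(L)$ is below $F$ if and only if $x\le\lo F$ and $y\le\hi F$. Therefore
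\[
F\le G\iff\lo F\le\lo G\ \text{ and }\ \hi F\le\hi G .
\]
Moreover, $\lo F$ is the largest vertex below $F$, $\hi F$ is the smallest vertex above $F$, and $L$ is a sublattice of $\FW(L)$. We identify $F$ with the interval $[\lo F,\hi F]$.

Following~\cite{Han}, call an interval \emph{binuclear} if its top is the join of its atoms and its bottom is the meet of its coatoms.

\begin{proposition}\label{prop:recognition}
Let $\mathcal F$ be a set of binuclear intervals of $L$ that contains $E(L)$. If $\mathcal F$ is a lattice for the componentwise order, then $\mathcal F=\FW(L)$.
\end{proposition}

\begin{proof}
An interval $[x,y]\in\mathcal F$ is the join of the vertex $x$ and of the segments $[x,t]$ with $x\lessdot t\le y$. Dually, it is a meet of elements of $E(L)$.
\end{proof}

\begin{example}\label{exm:facial}
Proposition~\ref{prop:recognition} applies in the following cases.
\begin{enumerate}[(i)]
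\item For $w$ in any Coxeter group, the ideal $\dn w$ of $\cP$ is $\FW([e,w])$, by Theorem~\ref{thm:meet}. In particular, $\cP=\FW(W)$ when $W$ is finite.
\item Suppose that the poset of regions $L$ of a finite central arrangement is a lattice. The regions containing a given face form an interval. It is binuclear, since only the opposite region is separated from a region by all its walls. These intervals form a lattice~\cite[Theorem~4.1]{DHMP}. So $\FW(L)$ is the facial weak order of the arrangement.
\item The binuclear interval order~\cite{Han} of a finite lattice $L$ is $\FW(L)$ whenever it is a lattice.
\end{enumerate}
\end{example}

For $j\in\JI(L)$ and $m\in\MI(L)$, write $j^\circ=[j_*,j]$ and $m^\circ=[m,m^*]$.

\begin{lemma}\label{lem:irreducibles}
The join-irreducibles of $\FW(L)$ are the elements $j^\circ$ and $j$ for $j\in\JI(L)$, with lower covers $j_*$ and $j^\circ$ respectively. Its meet-irreducibles are the elements $m$ and $m^\circ$ for $m\in\MI(L)$, with upper covers $m^\circ$ and $m^*$ respectively.
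\end{lemma}

\begin{proof}
An element of $E(L)$ strictly below $j$ is below $j^\circ$, and one strictly below $j^\circ$ is below $j_*$. So $j$ and $j^\circ$ are join-irreducible with the stated covers. Each vertex is a join of elements of $\JI(L)$. Each segment $[x,y]$ equals $x\vee j^\circ$, where $j$ is minimal in $\dn y\ssm\dn x$. Hence there are no other join-irreducibles. The second statement is dual.
\end{proof}

\subsection{Congruences of the facial lattice}

An edge $(x,y)$ of $L$ is cut in $\FW(L)$ into a \emph{lower half} $x\lessdot[x,y]$ and an \emph{upper half} $[x,y]\lessdot y$. For a congruence $\Theta$ of $\FW(L)$, let $C^-(\Theta)$ and $C^+(\Theta)$ be the sets of edges of $L$ whose lower half, respectively upper half, is contracted. Perspective edges have perspective lower halves and perspective upper halves. So we may view $C^-(\Theta)$ and $C^+(\Theta)$ as sets of shards.

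\begin{definition}
For two shards $\Sigma,\Sigma'$ of $L$, with $j$ ranging over $\JI(L)$ and $m$ over $\MI(L)$, write
\begin{align*}
\Sigma\to_-\Sigma'&\quad\text{if $j_*\le m$ and $j\not\le m^*$ for some $j\in\Sigma$ and $m\in\Sigma'$},\\
\Sigma\to_+\Sigma'&\quad\text{if $j\le m^*$ and $j_*\not\le m$ for some $m\in\Sigma$ and $j\in\Sigma'$}.
\end{align*}
A pair $(C^-,C^+)$ of sets of shards is \emph{closed} if, for both signs $\eps$,
\[
\Sigma\in C^\eps\ \text{ and }\ \Sigma\to_\eps\Sigma'\quad\Longrightarrow\quad\Sigma'\in C^-\cap C^+ .
\]
\end{definition}

\begin{theorem}\label{thm:classification}
For any finite lattice $L$, the map $\Theta\mapsto(C^-(\Theta),C^+(\Theta))$ is an isomorphism from $\Con(\FW(L))$ to the set of closed pairs, ordered by inclusion.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:wille} to $\FW(L)$. By Lemma~\ref{lem:irreducibles}, the irreducibles $j^\circ$ and $m$ of $\FW(L)$ are the lower halves of the edges $j$ and $m$ of $L$. The irreducibles $j$ and $m^\circ$ are their upper halves.

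Let $p\in\{j^\circ,j\}$ and $q\in\{m,m^\circ\}$. If $j\le m$, then $p\le q$ and there is no constraint. Assume that $j\not\le m$. Write (a) for the condition $j_*\le m$, and (b) for the condition $j\le m^*$. Then $p\le q$ holds only when $p=j^\circ$, $q=m^\circ$, and both (a) and (b) hold. This gives the following table.
\[
\begin{array}{cc|c|c}
p&q&p\not\le q\text{ and }p_*\le q&p\not\le q\text{ and }p\le q^*\\\hline
j^\circ&m&\text{(a)}&\text{(a) and (b)}\\
j^\circ&m^\circ&\text{(a) and not (b)}&\text{(b) and not (a)}\\
j&m&\text{never}&\text{never}\\
j&m^\circ&\text{(a) and (b)}&\text{(b)}
\end{array}
\]
The constraints of Theorem~\ref{thm:wille} thus read as follows.
\begin{itemize}
\item If (a) and (b) hold, then the edges $j$ and $m$ are perspective. Their lower halves force each other, and so do their upper halves.
\item If only (a) holds, the lower half of $j$ forces both halves of $m$.
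\item If only (b) holds, the upper half of $m$ forces both halves of $j$.
\end{itemize}
Hence the pair attached to a congruence is closed. Conversely, for a closed pair, select the irreducibles that are lower halves of edges in $C^-$ or upper halves of edges in $C^+$. This selection satisfies all the constraints, so it defines a congruence. Since each shard contains a join-irreducible, the two constructions are mutually inverse. Both preserve inclusion.
\end{proof}

We can now remove the simpliciality hypothesis from the extension theorem of~\cite{DHP,DHMP}, and find all extensions.

\begin{corollary}\label{coro:extension}
Let $\theta$ be a congruence of a finite lattice $L$, and let $C$ be the set of shards that it contracts.
\begin{enumerate}[(i)]
\item The relation $\hat\theta$ defined by
\[
F\mathrel{\hat\theta}G\iff\lo F\mathrel\theta\lo G\ \text{ and }\ \hi F\mathrel\theta\hi G
\]
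is a congruence of $\FW(L)$. It corresponds to the pair $(C,C)$, and is the smallest congruence with restriction $\theta$ to $L$.
\item The number of congruences with restriction $\theta$ is $\prod_{\Sigma\notin C}(1+n_\Sigma)$, where $n_\Sigma$ is the number of signs $\eps$ such that every $\Sigma'$ with $\Sigma\to_\eps\Sigma'$ lies in $C$.
\end{enumerate}
\end{corollary}

\begin{proof}
A congruence restricts to $\theta$ if and only if $C^-\cap C^+=C$. The pair $(C,C)$ is closed by Theorem~\ref{thm:wille} applied to $L$. The closed pairs with intersection $C$ are obtained by adding each shard $\Sigma\notin C$ to at most one of $C^-$ and $C^+$, with $n_\Sigma$ signs allowed. These choices are independent, which gives (ii).

Let $\Theta$ be the congruence of the pair $(C,C)$. It remains to check that $\Theta=\hat\theta$. If $F\mathrel\Theta G$, then $\lo F$ and $\lo G$ are above the same uncontracted elements of $\JI(L)$, so $\lo F\mathrel\theta\lo G$. Dually, $\hi F\mathrel\theta\hi G$.

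Conversely, let $F\mathrel{\hat\theta}G$ and let $j\in\JI(L)$ be uncontracted by $\theta$. Clearly $j\le F$ if and only if $j\le G$. By symmetry, it suffices to show that $j^\circ\le F$ implies $j^\circ\le[u,v]$ for every $[u,v]\in E(L)$ above $G$. From $j\le\hi F$ we get $j\le\hi G\le v$. If $j\le u$, we are done. Otherwise $(u,v)$ is an edge. It is not contracted, as $j$ would then be congruent to $j\wedge u\le j_*$. On the other hand,
\[
u\le u\vee j_*\le u\vee\lo F\mathrel\theta u\vee\lo G=u .
\]
So $u\vee j_*\neq v$. This forces $j_*\le u$, and thus $j^\circ\le[u,v]$.
\end{proof}

\subsection{Forcing in polygons}

Call a finite lattice \emph{labelled} if its elements are sets ordered by inclusion, and each edge adds a single element, its \emph{label}. Taking complements shows that the dual lattice is labelled too. Intervals of the weak order are labelled and polygonal. So are the posets of regions of simplicial arrangements~\cite[Section~9-6]{Rea16}.

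\begin{definition}
A pair $(C^-,C^+)$ of sets of edges obeys the \emph{polygon rules} if, in every polygon~\eqref{eq:polygon}:
\begin{enumerate}
\item[(P0)] $(x,y_1)\in C^\eps\iff(y'_l,z)\in C^\eps$, for both signs $\eps$;
\item[(P$-$)] if $(x,y_1)\in C^-$, then all side edges $(y'_i,y'_{i+1})$ lie in $C^-\cap C^+$;
\item[(P$+$)] if $(x,y_1)\in C^+$, then all side edges $(y_i,y_{i+1})$ lie in $C^-\cap C^+$.
\end{enumerate}
\end{definition}

In an arrangement, contracting half of an edge glues a wall to one of its two adjacent regions. The rules then remove the walls that end on it from that side.

\begin{proposition}\label{prop:polygons}
Let $L$ be a labelled polygonal lattice. A pair of sets of edges is of the form $(C^-(\Theta),C^+(\Theta))$ for a congruence $\Theta$ of $\FW(L)$ if and only if it obeys the polygon rules.
\end{proposition}

\begin{proof}
Given (P0), order duality exchanges (P$-$) and (P$+$). It also exchanges $\to_-$ and $\to_+$. So we only discuss the sign $-$.

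\para{The rules are necessary}
Rule (P0) holds by perspectivity. Let $\beta$ be the label of $(x,y_1)$, so that $y'_l=z\ssm\{\beta\}$. If $x\equiv[x,y_1]$, then $y'_1$ is congruent to $G=y'_1\vee[x,y_1]$. Any $[u,v]\in E(L)$ above $G$ has $u\ge y'_1$ and $v\ge z$. If $\beta\in u$, then $u\ge z$. Otherwise $u=v\ssm\{\beta\}$. In both cases $y'_l\le u$. Thus $y'_1\le y'_l\le G$, and $y'_1\equiv y'_l$. This is (P$-$).

\para{The rules are sufficient}
By Theorem~\ref{thm:reading}, $C^-\cap C^+$ is the set of edges contracted by a congruence $\theta$ of $L$. Consider an edge $(x,y)$ with label $\beta$, and an element $u\ge x$ with $\beta\notin u$. No coatom of $[u,u\vee y]$ contains $\beta$, so $c=(u\vee y)\ssm\{\beta\}$ is the unique coatom. We claim that:
\begin{itemize}
\item $(x,y)\in C^\eps\iff(c,u\vee y)\in C^\eps$, for both signs $\eps$;
\item if $(x,y)\in C^-$, then $u\mathrel\theta c$.
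\end{itemize}
We use downward induction on $x$. The case $u=x$ is trivial. Otherwise choose $x'$ with $x\lessdot x'\le u$. In the polygon $[x,y\vee x']$, the chain through $x'$ ends with the edge $(c',y\vee x')$, where $c'=(y\vee x')\ssm\{\beta\}$. Both $c'$ and $u$ are below $c$, so $u'=u\vee c'$ does not contain $\beta$. Moreover $u'\vee(y\vee x')=u\vee y$. Apply the induction hypothesis to the edge $(c',y\vee x')$ and to $u'$. With (P0), this gives the first point. If $(x,y)\in C^-$, it also gives $u'\mathrel\theta c$. Rule (P$-$) gives $x'\mathrel\theta c'$, and thus $u\mathrel\theta u'$. The claim follows.

When $u\vee y$ covers $u$, the first point says that perspective edges belong to the same sets $C^\eps$. So $C^-$ and $C^+$ are unions of shards. Now let $j\in C^-$, with $j_*\le m$ and $j\not\le m^*$. Apply the claim to the edge $(j_*,j)$ and to $u=m$. Since $m\vee j\ne m^*$, we have $c>m$. Hence $m^*\le c$ and $m\mathrel\theta m^*$. The pair is therefore closed, and Theorem~\ref{thm:classification} concludes the proof.
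\end{proof}

\subsection{Congruences for arbitrary Coxeter groups}

An edge $(x,xs)$ of the weak order has the two halves $x\lessdot xW_{\{s\}}$ and $xW_{\{s\}}\lessdot xs$ in $\cP$. We define $C^-(\Theta)$ and $C^+(\Theta)$ as before.

\begin{theorem}\label{thm:coxeter}
For any Coxeter system of finite rank, $\Theta\mapsto(C^-(\Theta),C^+(\Theta))$ is an isomorphism from $\Con(\cP)$ to the set of pairs of sets of edges of the weak order that obey the polygon rules in every finite coset $xW_{\{s,t\}}$ with $s\ne t$.

In particular, every congruence of the weak order extends to $\cP$. If it contracts the set of edges $C$, its smallest extension is given by the pair $(C,C)$.
\end{theorem}

\begin{proof}
By Example~\ref{exm:facial}\,(i), we may apply Proposition~\ref{prop:polygons} to each ideal $\dn w$. Thus the pair of a congruence obeys the rules. It determines the congruence on each $\dn w$, hence its projection on $\cD$. Projections preserve joins and each face is a finite join of elements of $\cD$, so the map is injective.

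Conversely, a pair obeying the rules defines a congruence on each $\dn w$. These congruences agree on the intersections $\dn w\cap\dn w'=\dn(w\wedge w')$, since they contract the same halves there. Their projections therefore glue to a projection $\pi$ of $\cD$. For $F\in\cP$, define
\[
\Pi(F)=\bigvee\{\pi(X)\mid X\in\cD,\ X\le F\}.
\]
This join exists and is at most $F$. The map $\Pi$ extends $\pi$ and is order preserving. It is idempotent, because each $\pi(X)$ in the join is below $\Pi(F)$ and is fixed by $\pi$. Assume that $F\vee G$ exists, and let
\[
\cI=\{X\in\cD\mid X\le F\vee G\text{ and }\pi(X)\le\Pi(F)\vee\Pi(G)\}.
\]
Since $\pi$ is a projection, Lemma~\ref{lem:closure} applies and gives $\cI=\cD\cap\dn Z$. The set $\cI$ contains all elements of $\cD$ below $F$ or below $G$, so $Z\ge F\vee G$. Hence $\cI$ contains all elements of $\cD$ below $F\vee G$, and $\Pi(F\vee G)\le\Pi(F)\vee\Pi(G)$. The reverse inequality is clear. So $\Pi$ is a projection, and its congruence has the prescribed pair.

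Our bijection preserves intersections, so it is an order isomorphism. Finally, if $C$ is the set of edges contracted by a congruence of the weak order, then $(C,C)$ obeys the rules by Theorem~\ref{thm:reading}. The extensions correspond to the pairs with $C^-\cap C^+=C$.
\end{proof}

For finite $W$, the next statement is due to~\cite{LW}, and its analogue for the weak order is due to~\cite{CLM}.

\begin{theorem}\label{thm:uniform}
For any Coxeter system of finite rank, every interval of the facial weak order on $\cP$ is a congruence uniform lattice.
\end{theorem}

\begin{proof}
It suffices to treat a principal ideal $K=\dn F$. Its join-irreducibles are vertices or segments. By Lemma~\ref{lem:irreducibles}, they have the form $j$ or $j^\circ$ with $j$ join-irreducible in $W$.

\para{Join-irreducibles}
Define the \emph{height} of an edge as the sum of the coordinates of its label on the simple roots. It is constant on shards. In a polygon $xW_{\{s,t\}}$, the label of a side edge is $a\,x\alpha_s+b\,x\alpha_t$ with $a,b\ge1$. So a side edge has greater height than both bottom edges.

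Let $p\ne p'$ be join-irreducibles of $K$. They are halves, of signs $\eps$ and $\eps'$, of edges in some shards $\Sigma$ and $\Sigma'$ of the weak order. By (SD2), $(\Sigma,\eps)\ne(\Sigma',\eps')$. Say that the height of $\Sigma'$ is at most that of $\Sigma$. Let $H$ be the set of edges of greater height than $\Sigma$, and put $C^\eps=H\cup\Sigma$ and $C^{-\eps}=H$. This pair obeys the polygon rules. By Theorem~\ref{thm:coxeter}, it gives a congruence that contracts $p$ but not $p'$. Restricting it to $K$ shows that $\JI(K)\to\JI(\Con(K))$ is injective.

\para{Meet-irreducibles}
Let $p\in\{j,j^\circ\}$ be in $\JI(K)$, and let $\beta$ be the label of $(j_*,j)$. A face $X=xW_I\ge j_*$ is above $j$ if and only if $\beta\in\N(x)$. It is above $j^\circ$ if and only if $\beta\in\Rp(X)$. By Lemma~\ref{lem:kappa}, the set
\[
\{X\in K\mid X\ge p_*\text{ and }X\not\ge p\}
\]
is closed under joins. It thus has a maximum $\kappa(p)$. Each $q\in\MI(K)$ admits some $p\in\JI(K)$ with $p_*\le q$, $p\le q^*$ and $p\not\le q$. Then $q$ is maximal in the set above, so $q=\kappa(p)$. Therefore $|\MI(K)|\le|\JI(K)|=|\JI(\Con(K))|$, and the surjection $\MI(K)\to\JI(\Con(K))$ is bijective.
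\end{proof}

\subsection{Congruences and fans}

Consider a finite central arrangement whose poset of regions $L$ is a lattice. For a congruence $\theta$ of $L$, the unions of the closed regions in each class are the maximal cones of a complete fan $\mathcal F_\theta$~\cite[Section~5]{Rea05}. The \emph{cell} of a set of faces is the union of their relative interiors. For finite Coxeter groups, point (ii) below is in~\cite[Section~4.6]{DHP}.

\begin{theorem}\label{thm:fans}
Let $\Theta$ be a congruence of $\FW(L)$, with restriction $\theta$ to $L$.
\begin{enumerate}[(i)]
\item The cell of each class of $\Theta$ is convex.
\item The cells of the classes of $\hat\theta$ are the relative interiors of the cones of $\mathcal F_\theta$.
\item We have $\Theta=\hat\theta$ if and only if the cells of all classes of $\Theta$ are relatively open.
\end{enumerate}
\end{theorem}

\begin{proof}
Orient the hyperplanes so that the base region is on their negative sides. The facial weak order is then the componentwise order on sign vectors. A class is an interval, so its cell is defined by strict and weak linear inequalities. This gives (i).

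Two points are in the relative interior of the same cone of a complete fan if and only if they lie in the same maximal cones. For a point in the relative interior of a face $F$, these maximal cones correspond to the classes of $\theta$ that meet $[\lo F,\hi F]$. These classes form the interval of $L/\theta$ from the class of $\lo F$ to that of $\hi F$. So (ii) follows from Corollary~\ref{coro:extension}.

If $\Theta\ne\hat\theta$, then $C^-(\Theta)\ne C^+(\Theta)$, and some edge has exactly one half contracted. The corresponding cell contains the interior of a region and the relative interior of one of its facets, but it misses the interior of the region across this facet. It is full-dimensional and not open. With (ii), this proves (iii).
\end{proof}

\subsection{Two examples}

\begin{example}[Dihedral groups]
Let $W$ be dihedral of order $2m$ with $3\le m<\infty$. The four halves of the two bottom edges split into two pairs. Each pair forces the $2(m-2)$ halves of the side edges of one chain, and (P0) determines the top edges. Hence $\cP$ has $(4^{m-2}+3)^2$ congruences, of which only $4^{m-2}+3$ are induced. In type $A_2$, this gives $49$ and $7$. The non-induced congruence exhibited in~\cite{DHP} corresponds to $C^-=\varnothing$ and $C^+=\{(s,st)\}$.
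\end{example}

\begin{example}[Symmetric groups]
An edge of the weak order on $\mathfrak S_n$ swaps two values $a<c$ in adjacent positions. Its shard is the \emph{arc} that records $a$, $c$ and, for each $a<b<c$, whether $b$ stands before or after the swapped pair~\cite{Rea15}. Cutting an arc $\gamma$ at $b$ gives an arc $\gamma'$ from $a$ to $b$ and an arc $\gamma''$ from $b$ to $c$. The polygon rules in the hexagon on $a,b,c$ read as follows.
\begin{itemize}
\item If $b$ stands after, the lower half of $\gamma'$ and the upper half of $\gamma''$ each force both halves of $\gamma$.
\item If $b$ stands before, the upper half of $\gamma'$ and the lower half of $\gamma''$ each force both halves of $\gamma$.
\end{itemize}
The congruences of the facial weak order on the ordered partitions of $[n]$ are thus exactly the sets of halves of arcs closed under these two rules.
\end{example}

\begin{thebibliography}{99}

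\bibitem{Bj} A.~Bj\"orner, \emph{Orderings of Coxeter groups}, Contemp. Math. 34 (1984), 175--195.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Grad. Texts in Math. 231, Springer, 2005.

\bibitem{CLM} N.~Caspard, C.~Le~Conte de Poly-Barbut and M.~Morvan, \emph{Cayley lattices of finite Coxeter groups are bounded}, Adv. in Appl. Math. 33 (2004), 71--94.

\bibitem{Day} A.~Day, \emph{Characterizations of finite lattices that are bounded-homomorphic images or sublattices of free lattices}, Canad. J. Math. 31 (1979), 69--78.

\bibitem{Deo} V.~Deodhar, \emph{On the root system of a Coxeter group}, Comm. Algebra 10 (1982), 611--630.

\bibitem{DHMP} A.~Dermenjian, C.~Hohlweg, T.~McConville and V.~Pilaud, \emph{The facial weak order on hyperplane arrangements}, Discrete Comput. Geom. 67 (2022), 166--202.

\bibitem{DHP} A.~Dermenjian, C.~Hohlweg and V.~Pilaud, \emph{The facial weak order and its lattice quotients}, Trans. Amer. Math. Soc. 370 (2018), 1469--1507. Section numbers refer to the 2016 preprint, arXiv:1602.03158.

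\bibitem{GW} B.~Ganter and R.~Wille, \emph{Formal concept analysis: mathematical foundations}, Springer, 1999.

\bibitem{Han} E.~J.~Hanson, \emph{A facial order for torsion classes}, arXiv:2305.06031.

\bibitem{KLNPS} D.~Krob, M.~Latapy, J.-C.~Novelli, H.-D.~Phan and S.~Schwer, \emph{Pseudo-permutations I: first combinatorial and lattice properties}, Proceedings of FPSAC, 2001.

\bibitem{LW} A.~Li and S.~Wang, \emph{M\"obius traces and region orders}, arXiv:2612.43465.

\bibitem{PR} P.~Palacios and M.~Ronco, \emph{Weak Bruhat order on the set of faces of the permutohedron and the associahedron}, J. Algebra 299 (2006), 648--678.

\bibitem{PP} E.~Philippe and V.~Pilaud, \emph{Geometric realizations of the $s$-weak order and its lattice quotients}, arXiv:2405.02092.

\bibitem{Rea05} N.~Reading, \emph{Lattice congruences, fans and Hopf algebras}, J. Combin. Theory Ser. A 110 (2005), 237--273.

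\bibitem{Rea15} N.~Reading, \emph{Noncrossing arc diagrams and canonical join representations}, SIAM J. Discrete Math. 29 (2015), 736--750.

\bibitem{Rea16} N.~Reading, \emph{Lattice theory of the poset of regions}, in Lattice theory: special topics and applications, Vol.~2, Birkh\"auser, 2016, 399--487.

\bibitem{RS} N.~Reading and D.~Speyer, \emph{Sortable elements in infinite Coxeter groups}, Trans. Amer. Math. Soc. 363 (2011), 699--761.

\bibitem{RT} N.~Reading and T.~Thummar, \emph{$m$ is for meet-congruence}, arXiv:2612.29521.

\end{thebibliography}

\end{document}
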